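# Sharp localization of the Kobayashi distance, independently of the type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a $\mathbb C$-convexifiable boundary point of type $m$ of an arbitrary domain $D\subset\mathbb C^n$, Nikolov and Thomas proved that $k_{D\cap U}(z,w)-k_D(z,w)=O(|z-w|^{1/m})$. Under weaker hypotheses we prove the bound $C\delta(z)\delta(w)\sinh 2k_D(z,w)$, where $\delta$ is the distance to the boundary. This bound is $O(|z-w|(|z-w|+\delta(z)))$ for every $m$, and it is sharp at every point covered by their theorem. We obtain the corresponding estimates for the Kobayashi–Royden metric and the Lempert function at all pseudoconvex points of finite type.

## 1. Introduction

Let $D\subset\mathbb C^n$ be a domain, not necessarily bounded or pseudoconvex, whose boundary is $C^2$ near $p\in\partial D$. We write $\kappa_D$, $k_D$ and $l_D$ for the Kobayashi–Royden metric, the Kobayashi distance and the Lempert function. They are normalized so that $k_{\mathbb D}(0,\zeta)=l_{\mathbb D}(0,\zeta)=\tanh^{-1}|\zeta|$. Let $\delta$ be the signed distance to $\partial D$, positive in $D$, and put
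$$D_U=D\cap U,\qquad \Lambda=\log(1/\delta),\qquad E(z,w)=|z-w|\Big(|z-w|+\sqrt{\delta(z)\delta(w)}\Big).$$
Neighbourhoods are open, and $\mathcal Lu(X)=\sum u_{j\bar k}X_j\bar X_k$ is the Levi form. Positive constants $c,C$ may change from line to line.

### Previous results

Nikolov and Thomas work under the following hypothesis, with $m\ge2$.

**(C)** For some neighbourhood $N$ of $p$, a biholomorphism defined near $\overline{D_N}$ maps $D_N$ onto a $\mathbb C$-convex domain. Near the image of $p$, the boundary of this domain is $C^m$ and has order of contact at most $m$ with complex lines.

Their main theorem [NT, Theorem 1.1] states that, for small neighbourhoods $V\Subset U$ of $p$ with $D_U$ connected and for $z\ne w$ in $D_V$,
$$k_{D_U}(z,w)-k_D(z,w)\le C|z-w|^{1/m},\qquad \frac{k_{D_U}(z,w)}{k_D(z,w)}\le1+C\big(\delta(z)+|z-w|^{1/m}\big).$$
The strongest later results known to me are the following.

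* Nikolov [N, Propositions 2 and 3] proved $k_{D_U}-k_D\le CE$, a matching ratio estimate, and $\kappa_{D_U}\le(1+C\delta^2)\kappa_D$, under *global* hypotheses. Either $D$ is bounded, convex, Dini-smooth and visible, or $p$ is a strongly pseudoconvex point of a bounded pseudoconvex domain that is smooth or whose closure is a Stein compact. His proof uses Lempert's theorem and a global map into a convex domain. He notes that if only strong pseudoconvexity near $p$ is assumed, the known bounds are $C|z-w|^{1/2}$ and the factor $1+C\delta$ of [FR].
* Li, Pu and Wang [LiPW, Theorem 1.5] treated smoothly bounded pseudoconvex domains of type $m$ in $\mathbb C^2$. Their error is $C|z-w|^{2/(Am)}$ with an unspecified $A\ge1$.
* Liu, Pu and Wang [LiuPW] gave a version of [NT] for Dini-smooth boundaries. Qualitative localization under weak hypotheses is proved in [NÖ]. For localization of metrics in terms of plurisubharmonic (psh) peak functions, see [FN].

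### New results

We use two purely local conditions.

**(P)** $\partial D$ is pseudoconvex near $p$, and there are $a>1$ and a bounded $C^2$ function $\lambda$, on the part of $D$ near $p$, such that $\mathcal L\lambda(X)\ge\Lambda^{2a}|X|^2$.

**(S)** There are $r_0,C>0$ with the following property. For each $q\in\partial D$ near $p$ there is a holomorphic function $S_q$ on $B(q,r_0)$, without zeros in $D$, such that $S_q(q)=0$, $|\partial S_q(q)|=1$ and $|S_q|\le C$.

In Section 5 we show that **(C) implies (P) and (S)**, and that **every $C^\infty$ pseudoconvex point of finite D'Angelo type satisfies (P)**.

We say that an estimate *holds locally* if there is a neighbourhood $U_0$ of $p$ such that, for all neighbourhoods $V\Subset U\subset U_0$ of $p$ with $D_U$ connected, it holds for all $z\ne w$ in $D_V$ and all $X\in\mathbb C^n$. The constants may depend on $D$, $U$ and $V$.

**Theorem 1.** *Assume (C) or, more generally, (P) and (S). Then, locally,*
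$$0\le k_{D_U}(z,w)-k_D(z,w)\le C\,\delta(z)\delta(w)\sinh 2k_D(z,w).\tag{1.1}$$
*Consequently, locally,*
$$k_{D_U}(z,w)-k_D(z,w)\le CE(z,w),\qquad \frac{k_{D_U}(z,w)}{k_D(z,w)}\le1+C\big(\delta(z)+|z-w|\big)^2.\tag{1.2}$$

**Theorem 2.** *Assume (P); for instance, let $p$ be any pseudoconvex point of finite type. Then, locally,*
$$\kappa_{D_U}(z;X)\le\big(1+C\delta(z)^2\big)\kappa_D(z;X),\tag{1.3}$$
$$\tanh l_{D_U}(z,w)\le\big(1+C\delta(z)\delta(w)\big)\tanh l_D(z,w).\tag{1.4}$$
*For $z,w$ sufficiently close to $p$, (1.1) and (1.2) hold with $l$ in place of $k$.*

**Theorem 3.** *Let $\partial D$ be $C^\infty$, pseudoconvex and of finite type near $p$. Suppose that $n=2$ or, more generally, that the Levi form at $p$ has rank at least $n-2$. Then (1.2) holds locally.*

**Theorem 4 (sharpness).** *Assume (C). There are a neighbourhood $V_0$ of $p$, a point $o\in D\setminus\overline{V_0}$ and $c>0$ with the following property. For each $z\in D_{V_0}$ there is an embedded disc $\varphi:\mathbb D\to D$ through $o$, with $\varphi(0)=z$, such that*
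$$k_{D_U}(z,w)-k_D(z,w)\ge c\,\delta(z)\delta(w)\sinh2k_D(z,w)$$
*whenever $z\in U\subset V_0$, $D_U$ is connected and $w\in\varphi(\mathbb D)\cap U$. The reverse inequalities to (1.3) and (1.4) also hold, with constant $c$, for $X=\varphi'(0)$ and these $w$.*

**Examples.** Let $D=\{\operatorname{Re}z_1>|z_2|^m\}$ with $m$ even, and let $U=B(0,r)$. Projection to the $z_1$-axis retracts $D$ onto a half-plane and $D_U$ onto a half-disc. For $z=(s,0)$ and $w=(t,0)$ with $0<s<t<r$, this gives
$$k_{D_U}(z,w)-k_D(z,w)=\frac12\log\frac{r^2-s^2}{r^2-t^2}\ge\frac{E(z,w)}{4r^2}.$$
So the bound $E$ is attained for every even $m$.

In other directions (1.1) is much stronger than (1.2). For $z=(2t^m,0)$ and $w=(2t^m,t)$, the distance $k_D(z,w)$ does not depend on $t$. Hence (1.1) gives $O(|z-w|^{2m})$.

Theorem 1 also covers finite type points of the domains $\{\operatorname{Re}z_1+\sum_{j=1}^J|f_j(z')|^2<0\}$ with $f_j$ holomorphic. For $S_q$, take a multiple of $z_1-q_1+2\sum\overline{f_j(q')}\,(f_j(z')-f_j(q'))$.

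We do not prove (1.2) for the distance at an arbitrary finite type point when $n\ge3$. We also do not treat the Carathéodory distance or Dini-smooth boundaries, which [N] does under its global hypotheses.

The idea is as follows. Consider an analytic disc centred at $z$. The part of it that leaves $U$ lies within $O(\delta(z))$ of the unit circle, and Royden's localization lemma uses only this. We show that this part also has harmonic measure $O(\delta(z))$. The loss in the metric is at most the product of these two quantities.

## 2. A barrier of size $\delta$

**Lemma 2.1.** *Assume (P). There is $R>0$ such that for every $0<r\le R$ there is $M_r>0$ with the following property. For each $z\in D\cap B(p,R)$ there is a psh function $u\le0$ on $D$ with*
$$u=-1\ \text{ on }D\setminus B(z,r),\qquad u(z)\ge-M_r\delta(z).$$

*Proof.* Put $\tau=\Lambda^{-a}$, and abbreviate $\partial u(X)$ to $\partial u$. Replacing $\lambda$ by $e^{\lambda-\sup\lambda}$, we may assume
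$$0\le\lambda\le1,\qquad \mathcal L\lambda\ge|\partial\lambda|^2+c\tau^{-2}|X|^2.\tag{2.1}$$
Near $p$, the function $\delta$ has bounded second derivatives, and $-\log\delta$ is psh by Oka's lemma. Thus $-\mathcal L\delta(X)\ge0$ when $\partial\delta(X)=0$. Splitting a general $X$ into tangential and normal parts gives
$$-\mathcal L\delta\ge-C_0|X||\partial\delta|.$$

*Step 1: a psh function comparable to $-\delta$.* We use a variant of the Diederich–Fornæss construction. Let $F(t)=t(\log\frac1t)^{1-a}$ and $Q(t)=t(\log\frac1t)^{-a}$. For small $t=\delta$,
$$0<F'=o(1),\qquad F''\ge(a-1)\tau/\delta,\qquad 0<Q'\le2\tau,\qquad Q''\ge0.$$
Define $A$ by $A(a-1)=4+C_0^2/(2c)$, and set
$$\rho=-\delta+AF(\delta)+Q(\delta)\lambda.$$
Choose $R$ so small that on $D\cap B(p,3R)$ all of the above holds, $\Lambda\ge1$, $AF'+Q'\le1$ and $-\delta\le\rho<0$. There,
$$\begin{aligned}
\mathcal L\rho&=-(1-AF'-Q'\lambda)\mathcal L\delta+(AF''+Q''\lambda)|\partial\delta|^2+2Q'\operatorname{Re}(\partial\delta\,\overline{\partial\lambda})+Q\mathcal L\lambda\\
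&\ge-C_0|X||\partial\delta|+A(a-1)\frac\tau\delta|\partial\delta|^2-4\tau|\partial\delta||\partial\lambda|+\delta\tau|\partial\lambda|^2+c\frac\delta\tau|X|^2.
\end{aligned}$$
We have
$$C_0|X||\partial\delta|\le\frac c2\frac\delta\tau|X|^2+\frac{C_0^2}{2c}\frac\tau\delta|\partial\delta|^2,\qquad 4\tau|\partial\delta||\partial\lambda|\le\delta\tau|\partial\lambda|^2+4\frac\tau\delta|\partial\delta|^2.$$
Since $\tau\le1$, it follows that
$$\mathcal L\rho\ge\tfrac c2\,\delta|X|^2.\tag{2.2}$$

*Step 2: a cut-off.* From now on constants depend on $r$ but not on $z$. Fix a smooth $\chi_0:\mathbb C^n\to[0,1]$ with $\chi_0(0)=0$ and $\chi_0(x)=1$ for $|x|\ge1/2$. Fix $N$ so large that $b=aN/(N+1)>1$. Put
$$\chi(x)=\chi_0\big((x-z)/r\big),\qquad \theta=\exp(1-\chi^{-N}),\qquad v=\theta\cdot(\lambda-2).$$
Where $\chi=0$ we set $\theta=0$; all derivatives of $\theta$ vanish there. Where $\chi>0$, (2.1) gives
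$$\mathcal Lv\ge c\theta\Lambda^{2a}|X|^2-\frac{|\partial\theta|^2}{\theta}-2|\mathcal L\theta|\ge\theta\big(c\Lambda^{2a}-C\chi^{-2N-2}\big)|X|^2.$$
If the last bracket is negative, then $\chi^{-N}\ge c'\Lambda^b$. Since $b>1$, this implies
$$\theta\chi^{-2N-2}\le C\exp(-\tfrac12\chi^{-N})\le C\exp(-\tfrac{c'}2\Lambda^b)\le C'\delta.$$
Hence $\mathcal Lv\ge-C\delta|X|^2$ throughout $D\cap B(p,3R)$.

By (2.2), $M_r\rho+v$ is psh there if $M_r$ is large. It is negative, it is at most $-1$ outside $B(z,r/2)$, and it is at least $-M_r\delta(z)$ at $z$. Take $u=\max(M_r\rho+v,-1)$ on $D\cap B(z,r)$, and $u=-1$ elsewhere. ∎

## 3. Proof of Theorem 2

Let $G\subset\mathbb D$ be an open set whose components are simply connected. Its Green function is $g_G(\xi,\eta)=-\log\tanh k_G(\xi,\eta)$ when $\xi,\eta$ lie in the same component, and is $0$ otherwise. Put $h_G=g_{\mathbb D}-g_G$. This function decreases as $G$ increases. It extends continuously to the diagonal, where
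$$h_G(\xi,\xi)=\log\frac{\kappa_G(\xi;1)}{\kappa_{\mathbb D}(\xi;1)}.$$

We use the Beurling–Nevanlinna theorem [R, §4.5]: if $v\le0$ is subharmonic on $\mathbb D$ and $\inf_{|\zeta|=s}v\le-1$ for all $0\le s<1$, then
$$v(\zeta)\le-\frac2\pi\arcsin\frac{1-|\zeta|}{1+|\zeta|}.$$
Part (i) of the next lemma is a classical inequality of Nehari type.

**Lemma 3.1.** *(i) $h_G(\xi,\eta)^2\le h_G(\xi,\xi)\,h_G(\eta,\eta)$ for $\xi,\eta\in G$.*

*(ii) Let $v\le0$ be subharmonic on $\mathbb D$, with $v\le-1$ on $\mathbb D\setminus G$. If $\omega:=-v(0)\le1/(2\pi)$, then $\frac12\mathbb D\subset G$ and $h_G(0,0)\le2\pi\omega^2$.*

*Proof.* (i) By exhausting the components that contain $\xi$ and $\eta$, we may assume that $G\Subset\mathbb D$ is smoothly bounded. Extend $g_G(\xi,\cdot)$ by zero and put $H_\xi=g_{\mathbb D}(\xi,\cdot)-g_G(\xi,\cdot)$. This function is Lipschitz, harmonic in $G$, and zero on $\partial\mathbb D$. Green's formula gives
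$$\int_{\mathbb D}\nabla g_{\mathbb D}(\xi,\cdot)\cdot\nabla H_\eta=2\pi H_\eta(\xi),\qquad \int_G\nabla g_G(\xi,\cdot)\cdot\nabla H_\eta=0.$$
So $2\pi h_G(\xi,\eta)=\int_{\mathbb D}\nabla H_\xi\cdot\nabla H_\eta$, and (i) is the Cauchy–Schwarz inequality.

(ii) Clearly $0\in G$, and we may assume $G\ne\mathbb D$. Let $\zeta_0\in\mathbb D\setminus G$ have least modulus $t$. Every hyperbolic circle centred at $\zeta_0$ meets $\mathbb D\setminus G$, because the components of $G$ are simply connected. Moving $\zeta_0$ to $0$ by an automorphism and applying the Beurling–Nevanlinna theorem, we obtain
$$\omega\ge\frac2\pi\arcsin\frac{1-t}{1+t}\ge\frac{1-t}\pi.$$
Thus $t\ge1/2$ and $\log(1/t)\le2\pi\omega$.

On the component containing $0$, the harmonic function $h_G(0,\cdot)$ has boundary values $-\log|\zeta|$. These vanish on $\partial\mathbb D$ and are at most $2\pi\omega$ elsewhere. The maximum principle gives $h_G(0,\cdot)+2\pi\omega v\le0$ on this component. Evaluate at $0$. ∎

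Choose $U_0\subset B(p,R)$ so that $M_R\delta\le1/(2\pi)$ on $D_{U_0}$. Let $f:\mathbb D\to D$ be holomorphic, with $f(\xi)=z\in D_{U_0}$, and let $0<r\le R$. By the maximum principle, the preimage under $f$ of a ball has simply connected components. We claim that $G_z=f^{-1}(B(z,r))$ satisfies
$$h_{G_z}(\xi,\xi)\le C_r\delta(z)^2.\tag{3.1}$$

We may take $\xi=0$. If $M_r\delta(z)\le1/(2\pi)$, apply Lemma 3.1(ii) to $u\circ f$, with $u$ from Lemma 2.1. This gives (3.1), and also
$$f(\tfrac12\mathbb D)\subset B(z,r)\qquad\text{if } f(0)=z\text{ and }M_r\delta(z)\le1/(2\pi).\tag{3.2}$$
Otherwise $\delta(z)$ is bounded below. By (3.2) with radius $R$ and the Schwarz lemma, $\frac r{2R}\mathbb D\subset G_z$. Hence $h_{G_z}(0,0)\le\log(2R/r)$, and (3.1) follows again.

*Proof of (1.3) and (1.4).* Choose $r\le R$ with $B(z,3r)\subset U$ for all $z\in V$. If $f(0)=z\in D_V$ and $\alpha f'(0)=X$, then
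$$\kappa_{D_U}(z;X)\le\kappa_{G_z}(0;\alpha)\le e^{C\delta(z)^2}|\alpha|.$$
Taking the infimum over $f$ proves (1.3).

Now let $f(\xi)=z$ and $f(\eta)=w$. Put $G=f^{-1}(B(z,3r))$ if $|z-w|<2r$. Otherwise let $G$ be the disjoint union $G_z\cup G_w$. In both cases $G$ has simply connected components, $G\supset G_z\cup G_w$, and $f(G)\subset D_U$. Lemma 3.1(i) and (3.1) give $h_G(\xi,\eta)\le C\delta(z)\delta(w)$. Therefore
$$\tanh l_{D_U}(z,w)\le e^{-g_G(\xi,\eta)}\le e^{C\delta(z)\delta(w)}\tanh k_{\mathbb D}(\xi,\eta).$$
The first inequality is trivial if $\xi$ and $\eta$ lie in different components. Taking the infimum proves (1.4). ∎

To pass to Euclidean quantities we need the next bound. For $k_D$ it is due to Nikolov and Andreev [NA].

**Lemma 3.2.** *If $\partial D$ is $C^2$ near $p$, then for $z,w\in D$ near $p$,*
$$k_D(z,w)\le l_D(z,w)\le\log\Big(1+\frac{C|z-w|}{\sqrt{\delta(z)\delta(w)}}\Big).$$

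*Proof.* Let $L=|z-w|$ and assume $\delta(z)\le\delta(w)$. If $L\le\delta(w)/2$, use the ball $B(w,\delta(w))$. Otherwise let $\nu$ be the inner unit normal at $p$, and put
$$f(\zeta)=z+\zeta(w-z)+AL(\zeta-\zeta^2)\nu,\qquad g=\frac{\delta\circ f}{AL}.$$
Take $A$ large, and then $z,w$ close to $p$. Then $g$ is as close as we wish to $\operatorname{Re}(\zeta-\zeta^2)$ in $C^2(2\overline{\mathbb D})$. In particular, the set $G=\{|\zeta|<2:g>0\}$ contains the disc $|\zeta-\frac12|<\frac25$.

For $j=0,1$, let $v_j=\nabla g(j)\in\mathbb C$ and $c_j=j+v_j/4$. Then $c_0$ is close to $1/4$ and $c_1$ is close to $3/4$. Taylor's formula gives
$$g(\zeta)\ge g(j)+\tfrac18|v_j|^2-2|\zeta-c_j|^2.$$
Using the disc on which the right side is positive, we get $k_G(j,c_j)\le\frac12\log(1/g(j))+C$. Also $k_G(c_0,c_1)\le C$. Since $l=k$ on planar domains,
$$l_D(z,w)\le k_G(0,1)\le\log\frac{L}{\sqrt{\delta(z)\delta(w)}}+C.\qquad∎$$

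For $t\ge0$ we have $\sinh2t\le e^{2t}-1$ and $\sinh 2t\le2te^{2t}$. So, by Lemma 3.2, **(1.1) implies (1.2)**, both for $k$ and for $l$.

*End of the proof of Theorem 2.* Put $x=\tanh l_D(z,w)$, $y=\tanh l_{D_U}(z,w)$ and $\varepsilon=C\delta(z)\delta(w)$, so that $x\le y\le(1+\varepsilon)x$. For $z,w$ close to $p$, Lemma 3.2 gives $\varepsilon\le\frac12e^{-2l_D(z,w)}\le\frac12(1-x)$. Hence $1-y^2\ge\frac12(1-x^2)$, and
$$l_{D_U}-l_D\le\frac{y-x}{1-y^2}\le\frac{2\varepsilon x}{1-x^2}=\varepsilon\sinh2l_D.\qquad∎$$

## 4. Proof of Theorem 1

Curves are piecewise $C^1$. Their length, and the arclength element $dt$, refer to $\kappa_D$ unless stated otherwise.

**Lemma 4.1.** *Assume (P) and (S). There is a neighbourhood $N$ of $p$ such that*
$$|X|\le C\Lambda(z)^{-a}\kappa_D(z;X)\qquad(z\in D_N),\tag{4.1}$$
*and such that the endpoints $x,y$ of every curve of length $t$ in $D_N$ satisfy*
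$$|\Lambda(x)-\Lambda(y)|\le2t+C_1.\tag{4.2}$$

The exact coefficient $2$ in (4.2) is essential below.

*Proof.* Let $z$ be near $p$, let $q$ be its nearest boundary point, and let $S=S_q$. The hypersurface $\{S=0\}$ misses $D$, so it is tangent to $\partial D$ at $q$. Choose unitary coordinates and multiply $S$ by a unimodular constant so that
$$q=0,\qquad z=(\delta(z),0),\qquad S(x)=x_1+O(|x|^2).$$
In the coordinates $y=(S(x),x')$, on a neighbourhood of uniform size, $D$ is given by $\operatorname{Re}y_1>\phi(\operatorname{Im}y_1,y')$. Here $d\phi(0)=0$, the $C^2$ norm of $\phi$ is uniformly bounded, and $\phi(0,y')\ge0$ by (S).

Consequently, for a fixed small $s_0$ and $\delta(z)\le s\le s_0$,
$$\operatorname{Re}S>-Cs|\operatorname{Im}S|\quad\text{on }D\cap B(z,s).$$
So $S^{1/(1+Cs)}$ maps $D\cap B(z,s)$ to the right half-plane. The Schwarz lemma gives
$$\frac{|dS(z)X|}{|S(z)|}\le2(1+Cs)\kappa_{D\cap B(z,s)}(z;X).$$
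We have $S(z)=\delta+O(\delta^2)$, $dS(z)X=X_1+O(\delta|X|)$ and $d\delta(X)=\operatorname{Re}X_1$. Also $|X|\le s\,\kappa_{D\cap B(z,s)}(z;X)$. Hence
$$|d\Lambda(X)|\le2(1+Cs)\,\kappa_{D\cap B(z,s)}(z;X).\tag{4.3}$$
Taking $s=s_0$ and using (3.2), we get the rough bound
$$|d\Lambda(X)|\le C\kappa_D(z;X)\quad\text{near }p.\tag{4.4}$$

Let $f:\mathbb D\to D$ have $f(0)=z$ very close to $p$. By (3.2), $f(\frac12\mathbb D)$ lies in the region where (P) and (4.4) hold. So on $\frac12\mathbb D$ we have $\Lambda\circ f\ge\Lambda(z)/2$ and
$$\Delta(\lambda\circ f)\ge c\Lambda(z)^{2a}|f'|^2.$$
Integrate against a fixed cut-off function. Since $\lambda$ is bounded and $|f'|^2$ is subharmonic, we get $|f'(0)|\le C\Lambda(z)^{-a}$. This proves (4.1).

Now consider a curve of length at most $\log\Lambda(z)$ starting at a point $z$ close to $p$. As long as it stays in the region where (4.1) and (4.4) hold, we have $\Lambda\ge\Lambda(z)/2$ along it, and its Euclidean length is less than
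$$s:=C\Lambda(z)^{-a}\log\Lambda(z).$$
Hence it never leaves $B(z,s)$. Every disc in $D$ centred at $z$ therefore maps $\{|\zeta|<\tanh\log\Lambda(z)\}$ into $B(z,s)$. As in Royden's lemma, this gives
$$\kappa_{D\cap B(z,s)}(z;X)\le(1+C\Lambda(z)^{-2})\kappa_D(z;X).$$
Fix $1<b<\min(a,2)$. By (4.3), close to $p$ we have
$$(1-\Lambda^{-b})|d\Lambda(X)|\le2\kappa_D(z;X).$$
The left side is $|d\Psi(X)|$ for $\Psi=\Lambda+\Lambda^{1-b}/(b-1)$. Since $\Psi-\Lambda$ is bounded, (4.2) follows. ∎

Shrink $U_0$ so that $U_0\Subset N$.

**Lemma 4.2.** *For each $r>0$ there are $c,C>0$ such that every curve in $D$ that starts at $z\in D_{U_0}$ and leaves $B(z,r)$ has length at least $\max\{c,\frac12\Lambda(z)-C\}$.*

*Proof.* We may assume $r<\operatorname{dist}(U_0,\partial N)$. Stop the curve $\sigma$ at its first exit, and let $T$ be its length. By (4.1),
$$r\le C\int_0^T\Lambda(\sigma(t))^{-a}\,dt.$$
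In particular $T\ge c$. Put $A=\Lambda(z)-2T-C_1$. By (4.2), $\Lambda(\sigma(t))\ge A+2(T-t)$. If $A>0$, it follows that $r\le CA^{1-a}$. So $A$ is bounded above. ∎

We also use the elementary bound
$$k_{D_U}(z,o)\le\tfrac12\Lambda(z)+C\qquad(z\in D_V),\tag{4.5}$$
which is uniform for $o$ in a compact subset of $D_U$. Indeed, each $z\in D_V$ close to $\partial D$ lies on the normal radius of an internally tangent ball of fixed size contained in $D_U$. The centres of these balls, and the remaining points of $D_V$, lie in a compact subset of the connected set $D_U$.

*Proof of (1.1) under (P) and (S).* Fix $V\Subset W\Subset U$. By (1.3), a curve $\sigma$ of length $T$ in $D_W$ has $\kappa_{D_U}$-length at most
$$T+C\int_\sigma\delta^2\,dt.\tag{4.6}$$
Let $\sigma$ be any curve in $D$ from $z$ to $w$, of length $T$. We show that
$$k_{D_U}(z,w)\le T+C\delta(z)\delta(w)\sinh2T.\tag{4.7}$$

Suppose first that $\sigma$ stays in $W$. Applying (4.2) from both ends gives, for some $t_*\in\mathbb R$,
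$$\delta(\sigma(t))\le C\min\{\delta(z)e^{2t},\delta(w)e^{2(T-t)}\}=C\sqrt{\delta(z)\delta(w)}\;e^{T-2|t-t_*|}.$$
Hence
$$\int_\sigma\delta^2\,dt\le C\delta(z)\delta(w)e^{2T}\min(1,T)\le C\delta(z)\delta(w)\sinh2T,$$
and (4.6) gives (4.7).

Suppose next that $\sigma$ leaves $W$. Split it at a point outside $W$ and apply Lemma 4.2 to both pieces. This gives $T\ge c$ and $T\ge\frac12(\Lambda(z)+\Lambda(w))-C$. Thus $\delta(z)\delta(w)\sinh2T\ge c$. Moreover, (4.5) gives $k_{D_U}(z,w)\le T+C$. So (4.7) holds again.

Letting $T\downarrow k_D(z,w)$ proves (1.1), and (1.2) follows from Lemma 3.2. ∎

## 5. Verification of the hypotheses

**Proposition 5.1.** *(C) implies (P) and (S).*

*Proof.* Conditions (P) and (S) are local and invariant under biholomorphisms defined near $p$. So we may assume that $D$ is $\mathbb C$-convex. Then $D$ is linearly convex [APS]: through each point outside $D$ there is a complex hyperplane missing $D$. This gives pseudoconvexity, and (S) with affine $S_q$.

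Let $d(z;X)=\sup\{t:z+t\mathbb DX\subset D\}$. The complex tangent hyperplane at the boundary point nearest to $z$ misses $D$. Hence, near $p$,
$$|d\Lambda(X)|\le1/d(z;X).\tag{5.1}$$

Let $|X|=1$. The Taylor polynomial of degree $m$ of $\zeta\mapsto\delta(p+\zeta X)$ is nonzero. By compactness and continuity of the derivatives of order at most $m$, there are $c,t_0>0$ such that
$$\max_{|\zeta|\le t}|\delta(z+\zeta X)-\delta(z)|\ge ct^m$$
for $z$ near $p$, all unit vectors $X$, and $t\le t_0$. Take $t=\min\{t_0,d(z;X)/2\}$. For $|\zeta|\le t$ we have $d(z+\zeta X;X)\ge t$, so (5.1) gives $0<\delta(z+\zeta X)\le e\delta(z)$. Thus $ct^m\le e\delta(z)$, and close to $p$,
$$d(z;X)\le C\delta(z)^{1/m}\qquad(|X|=1).\tag{5.2}$$
In particular $D$ contains no complex line. Indeed, a line with direction $X$ would force $D+\mathbb CX=D$, by linear convexity.

Let $K$ be the Bergman kernel on the diagonal and put $\psi=\log K$. We use the following results of Nikolov, Pflug and Zwonek [NPZ], valid for $\mathbb C$-convex domains without complex lines. At each $z$ there is an orthonormal "minimal" basis $(e_j)$ such that, with $d_j=d(z;e_j)$, the polydisc with centre $z$ and radii $d_j/n$ lies in $D$, and
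$$K(z)\asymp(d_1\cdots d_n)^{-2},\qquad \sqrt{\mathcal L\psi(X)}\asymp\kappa_D(z;X)\asymp\sum_j\frac{|X_j|}{d_j}\asymp\frac1{d(z;X)}.\tag{5.3}$$
The constants depend only on $n$.

The function $K(\cdot,z)$ has $L^2$ norm $K(z)^{1/2}$. Cauchy's estimates on the polydisc give
$$|\partial K(X)|\le CK(z)^{1/2}(d_1\cdots d_n)^{-1}\sum_j|X_j|/d_j.$$
So $|\partial\psi|^2\le C\mathcal L\psi$ (compare [Z]). By (5.2) and (5.3), $\psi\asymp\Lambda$ near $p$. Close to $p$, the bounded function $\lambda=-1/\psi$ therefore satisfies
$$\mathcal L\lambda=\psi^{-2}\big(\mathcal L\psi-2|\partial\psi|^2/\psi\big)\ge c\Lambda^{-2}\delta^{-2/m}|X|^2.$$
This gives (P) for every $a>1$. ∎

The proof of Theorem 1 is now complete.

**Proposition 5.2.** *If $\partial D$ is $C^\infty$ and pseudoconvex near a point $p$ of finite D'Angelo type, then (P) holds.*

*Proof.* Catlin [C1, Theorem 9.2] provides $\epsilon>0$ and a neighbourhood $N$ of $p$ with the following property. For each small $h$ there is a smooth psh function $\lambda_h$ on $D_N$ such that $|\lambda_h|\le1$, and $\mathcal L\lambda_h\ge ch^{-2\epsilon}|X|^2$ where $\delta<h$.

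As in [St], form the sum $\sum_{j\ge j_0}2^{-j\epsilon}\lambda_{2^{-j}}$. It is bounded and continuous. Near $p$ its Levi form is at least $c\delta^{-\epsilon}|X|^2$ in the sense of distributions. Richberg's approximation theorem gives a smooth bounded function with the same lower bound, with a smaller $c$. ∎

## 6. Proof of Theorem 3

Let $m$ be the type of $p$ and put $\beta=1/m$. There is a smoothly bounded pseudoconvex domain $G\subset D$ that agrees with $D$ near $p$ (see [B]). By (1.3), $\kappa_D\asymp\kappa_G$ near $p$. The estimates of Catlin [C2, Theorem 1] for $n=2$, and of Cho [Ch, Theorem 1] for Levi corank one, therefore give, near $p$,
$$\kappa_D(x;X)\asymp\frac{|\partial\delta(X)|}{\delta(x)}+\sum_j|b_j(x)X|\Big(\frac{a_j(x)}{\delta(x)}\Big)^{\epsilon_j}\ge c\,\frac{|X|}{\delta(x)^{\beta}}.\tag{6.1}$$
Here the sum is finite, the $b_j$ are smooth covectors, the $a_j\ge0$ are Lipschitz functions, and $\beta\le\epsilon_j\le1/2$.

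Let $\nu$ be the inner unit normal at $p$. For $x$ near $p$ and $0<s\le s_0$, with $s_0$ small, we have $\delta(x+s\nu)\ge\delta(x)+s/2$. Hence
$$k_D(x,x+s\nu)\le2\log(1+s/\delta(x)).\tag{6.2}$$
Passing from $x$ to $x+s\nu$ changes the coefficients in (6.1) by $O(s)$. So, for $\delta(x)\le s\le s_0$,
$$\kappa_D(x+s\nu;X)\le C\Big(\frac{\delta(x)}s\Big)^\beta\kappa_D(x;X)+C|X|\le C_2\Big(\frac{\delta(x)}s\Big)^\beta\kappa_D(x;X).\tag{6.3}$$
This is an expansion property of the kind introduced by Wang and Zimmer. Guo and Wang [GW, Proposition 4.1] use it to bound weighted lengths of geodesics when the hypotheses hold on the whole boundary. We give a direct local argument.

Take $U_0$ small and $V\Subset W\Subset U\subset U_0$. Let $\sigma$ join $z,w\in D_V$ and have length $T\le k_D(z,w)+1$. The length of any subarc exceeds the distance between its endpoints by at most $1$. Fix $A\ge1$ with $C_2A^{-\beta}\le1/2$.

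*Step 1: arcs near the boundary.* Let $\gamma$ be a subarc in $\overline W$ on which $\delta$ attains its maximum $H\le s_0/A$ at $\gamma(t_0)$. Translate the part between $t_0$ and $t$ by $AH\nu$. Then (6.2) and (6.3) give
$$|t-t_0|-1\le\tfrac12|t-t_0|+2\log(1+A)+2\log\big(1+AH/\delta(\gamma(t))\big).$$
So $\delta(\gamma(t))\le CHe^{-|t-t_0|/4}$. Thus every subarc $\gamma\subset\overline W\cap\{\delta\le h\}$ with $h\le s_0/A$ satisfies
$$\int_\gamma\delta^\beta\,dt\le Ch^\beta,\qquad\int_\gamma\delta^2\,dt\le Ch^2\min(1,T).\tag{6.4}$$
By (6.1), its Euclidean length is at most $Ch^\beta$.

*Step 2: decomposition.* Put $s=4|z-w|+2\delta(z)$. We claim that
$$k_{D_U}(z,w)-k_D(z,w)\le Cs^2\min\{1,k_D(z,w)\}.\tag{6.5}$$
Let $h=\min(s,s_1)$, where $s_1$ is a small constant. Let $z'$ and $w'$ be the first and last points of $\sigma$ at which $\delta\ge h$. They split $\sigma$ into consecutive, possibly trivial, arcs $\sigma_1,\sigma_2,\sigma_3$. If there are no such points, put $\sigma_1=\sigma$ and omit the other two arcs. Applying Step 1 up to a first exit from $W$ shows that, for small $s_1$, the arcs $\sigma_1$ and $\sigma_3$ stay in $W$ and satisfy (6.4).

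*Case $s\le s_1$.* Here $\delta(z')=\delta(w')=s$. By (6.3) and (6.4), the translates of $\sigma_1$ and $\sigma_3$ by $s\nu$ have bounded length. Also $k_D(z+s\nu,w+s\nu)\le C$, because $|z-w|\le s/4$ and $B(z+s\nu,s/2)\subset D$. Together with (6.2), this gives $k_D(z',w')\le C$.

So $\sigma_2$ has length at most $C$, independently of $s_1$. By (6.1), as long as $\sigma_2$ stays in $W$, it satisfies $\delta\le Cs$ and has Euclidean length at most $Cs^\beta$. For small $s_1$ it therefore stays in $W$. We conclude that $\int_\sigma\delta^2dt\le Cs^2\min(1,T)$. Now (4.6), which uses only (1.3), gives (6.5) as $T\downarrow k_D(z,w)$.

*Case $s>s_1$.* The points $z',w'$ lie in the compact set $\overline W\cap\{\delta\ge s_1\}\subset D_U$, so $k_{D_U}(z',w')\le C$. Applying (4.6) to $\sigma_1$ and $\sigma_3$ gives $k_{D_U}(z,w)-k_D(z,w)\le C$.

If $|z-w|$ is small, then $\delta(z)\ge s_1/4$, and so $k_{D_U}(z,w)\le C|z-w|$. Thus the difference is at most $C|z-w|$ throughout this case. By (6.1), $|z-w|\le C\min\{1,k_D(z,w)\}$, and (6.5) follows.

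*Step 3: conclusion.* We have $\min\{1,k_D(z,w)\}\le C|z-w|/s$. This is trivial if $|z-w|\ge\delta(z)/2$, and otherwise it follows from $B(z,\delta(z))\subset D$. Since $s\asymp|z-w|+\sqrt{\delta(z)\delta(w)}$, (6.5) implies both parts of (1.2). ∎

## 7. Proof of Theorem 4, and a corollary

Assume (C). By [NT, Lemma 2.3], there are arbitrarily small $C^2$ domains $G\subset D$ that agree with $D$ near $p$ and are biholomorphic to bounded $C^2$ $\mathbb C$-convex domains. These are complete hyperbolic, by (5.1) and (5.3). Jacquet's extension [J] of Lempert's theorem applies to them. Thus $l_G=k_G$ equals the Carathéodory distance, $\kappa_G$ equals the Carathéodory metric, and any two points lie on a holomorphic isometric embedding $\mathbb D\to G$.

Choose two such domains $G_1\subsetneq G_2$ and a point $q\in G_2\cap\partial G_1$. Choose balls $V_0\Subset W\Subset W'\subset U_0$ centred at $p$ with $D_{W'}\subset G_1$. Then $q\notin W'$.

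*Choice of $o$.* We claim that $k_{G_1}(D\cap\partial W,o)\to\infty$ as $o\to q$ in $G_1$. Otherwise there are $x_j\in D\cap\partial W$ and $o_j\to q$ with $k_{G_1}(x_j,o_j)$ bounded. Lemma 4.2 then gives $\delta(x_j)\ge c$. So the $x_j$ lie in a compact subset of $G_1$, which contradicts completeness.

For $z\in D_{V_0}$ and $o$ near $q$, Lemma 4.2 and the argument for (4.5) give
$$k_{G_1}(z,o)\ge\tfrac12\Lambda(z)-C+k_{G_1}(D\cap\partial W,o),\qquad k_{G_2}(z,o)\le\tfrac12\Lambda(z)+C,$$
with $C$ independent of $o$. We can therefore fix $o\in G_1\setminus\overline W$ such that
$$k_{G_2}(z,o)+1\le k_{G_1}(z,o)\le\tfrac12\Lambda(z)+C'\qquad(z\in D_{V_0}).\tag{7.1}$$

*Propagation along a disc.* Let $\varphi:\mathbb D\to G_1$ be a holomorphic isometry with $\varphi(0)=z$ and $\varphi(\xi)=o$. Put $t=k_{G_1}(z,o)\ge1$. For any holomorphic $F:G_2\to\mathbb D$ with $F(z)=0$, the function $H(\zeta)=F(\varphi(\zeta))/\zeta$ satisfies $|H|\le1$. By (7.1),
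$$1-|H(\xi)|\ge1-\frac{\tanh(t-1)}{\tanh t}\ge e^{-2t}\ge c\delta(z).$$
Let $w=\varphi(\eta)\in V_0$, and choose $\theta$ with $e^{i\theta}H(\eta)=|H(\eta)|$. Harnack's inequality for $1-\operatorname{Re}(e^{i\theta}H)$, together with (7.1), gives
$$1-|H(\eta)|\ge e^{-2k_{G_1}(w,o)}\big(1-|H(\xi)|\big)\ge c\delta(z)\delta(w).$$
Take the supremum over $F$, both for $\eta\ne0$ and for $\eta=0$. We obtain
$$\tanh k_{G_2}(z,w)\le\big(1-c\delta(z)\delta(w)\big)\tanh k_{G_1}(z,w),$$
$$\kappa_{G_2}(z;\varphi'(0))\le\big(1-c\delta(z)^2\big)\kappa_{G_1}(z;\varphi'(0)).$$
Since $D_U\subset G_1\subset G_2\subset D$, these give the reverse inequalities to (1.3) and (1.4).

Finally, $\log\tanh t$ is concave with derivative $2/\sinh2t$. For $w\ne z$ it follows that
$$c\delta(z)\delta(w)\le\log\frac{\tanh k_{D_U}(z,w)}{\tanh k_D(z,w)}\le\frac{2\big(k_{D_U}(z,w)-k_D(z,w)\big)}{\sinh2k_D(z,w)}.$$
This proves Theorem 4. ∎

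The same subdomains allow us to improve the bound $l_D-k_D\le C|z-w|^{1/m}$ of [NT, Theorem 1.5].

**Corollary 5.** *If $D$ is bounded and satisfies (C) at every boundary point, then $0\le l_D-k_D\le CE$ on $D\times D$.*

*Proof.* By compactness, it suffices to work near each pair $(p,q)\in\overline D\times\overline D$.

If $p=q\in\partial D$, choose $D_U\subset G\subset D$ with $G$ as above. Then $l_D\le l_G=k_G\le k_{D_U}$, and Theorem 1 applies.

If $p=q\in D$, then $l_D(z,w)\le C|z-w|\le CE(z,w)$.

If $p\ne q$, Lemma 4.2 gives $k_D(z,w)\ge\frac12(\Lambda(z)+\Lambda(w))-C$. On a bounded $C^2$ domain, $l_D(z,w)\le\frac12(\Lambda(z)+\Lambda(w))+C$ by [NPT, Theorem 1]. So $l_D-k_D$ is bounded, while $E\ge c$. ∎

## References

[APS] M. Andersson, M. Passare, R. Sigurdsson, *Complex Convexity and Analytic Functionals*, Birkhäuser, 2004.

[B] S. Bell, Differentiability of the Bergman kernel and pseudo-local estimates, Math. Z. 192 (1986).

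[C1] D. Catlin, Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains, Ann. of Math. 126 (1987).

[C2] D. Catlin, Estimates of invariant metrics on pseudoconvex domains of dimension two, Math. Z. 200 (1989).

[Ch] S. Cho, Estimates of invariant metrics on some pseudoconvex domains in $\mathbb C^n$, J. Korean Math. Soc. 32 (1995).

[FN] J. E. Fornæss, N. Nikolov, Strong localization of invariant metrics, arXiv:1911.09921.

[FR] F. Forstnerič, J.-P. Rosay, Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings, Math. Ann. 279 (1987).

[GW] C.-Y. Guo, H.-Y. Wang, Gromov hyperbolicity of the Kobayashi distance via uniform spaces, arXiv:2612.10583.

[J] D. Jacquet, $\mathbb C$-convex domains with $C^2$ boundary, Complex Var. Elliptic Equ. 51 (2006).

[LiPW] H. Li, X. Pu, H. Wang, The Gehring–Hayman type theorem on pseudoconvex domains of finite type in $\mathbb C^2$, Ann. Mat. Pura Appl. 203 (2024).

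[LiuPW] J. Liu, X. Pu, H. Wang, Bi-Hölder extensions of quasi-isometries on pseudoconvex domains of finite type in $\mathbb C^2$, J. Geom. Anal. 33 (2023).

[N] N. Nikolov, Comparison and localization of invariant functions on strongly pseudoconvex domains, arXiv:2209.03728.

[NA] N. Nikolov, L. Andreev, Estimates of the Kobayashi and quasi-hyperbolic distances, Ann. Mat. Pura Appl. 196 (2017).

[NÖ] N. Nikolov, A. Y. Ökten, Strong localizations of the Kobayashi distance, arXiv:2211.15488.

[NPT] N. Nikolov, P. Pflug, P. J. Thomas, Upper bound for the Lempert function of smooth domains, Math. Z. 266 (2010).

[NPZ] N. Nikolov, P. Pflug, W. Zwonek, Estimates for invariant metrics on $\mathbb C$-convex domains, Trans. Amer. Math. Soc. 363 (2011).

[NT] N. Nikolov, P. J. Thomas, Quantitative localization and comparison of invariant distances of domains in $\mathbb C^n$, arXiv:2109.01944.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

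[St] E. J. Straube, Plurisubharmonic functions and subellipticity of the $\bar\partial$-Neumann problem on non-smooth domains, Math. Res. Lett. 4 (1997).

[Z] A. Zimmer, Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry, J. Funct. Anal. 281 (2021).
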